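\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\she}{\mathsf e}
\newcommand{\shf}{\mathsf f}
\newcommand{\shh}{\mathsf h}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{$SU(2)^2$-invariant $G_2$-instantons\\ with arbitrary gauge group}
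\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the $SU(2)^2$-invariant $G_2$-instantons with bounded curvature on the asymptotically locally conical $\mathbb B_7$ metrics on $\R^4\times S^3$, for every compact connected gauge group and every homogeneous bundle, when the mass at infinity avoids finitely many hyperplanes. The framed moduli spaces are smooth varieties lying over Slodowy slices, and we determine all their bubbling limits. The key step is that such instantons must be invariant under a reflection. This fails on each of the excluded hyperplanes, where we construct further irreducible instantons. We prove a parallel classification for the Bryant--Salamon metric.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns $G_2$-instantons on $X=\R^4\times S^3$ that are invariant under the cohomogeneity one action of $SU(2)^2$. For a general gauge group they are governed by a nonlinear system of ordinary differential equations for six Lie algebra-valued functions. We show that a generic condition at infinity forces three of these functions to vanish, and we then solve the remaining equations in terms of the geometry of nilpotent orbits.

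\subsection{$G_2$-instantons}

A connection $A$ over a $G_2$-manifold $(X,\varphi)$ is a $G_2$-instanton if
\[
F_A\wedge *\varphi=0 .
\]
Donaldson and Thomas \cite{DT} proposed using these connections to define invariants. Their proposal requires an understanding of how instantons degenerate \cite{Tian}, and symmetric examples allow this to be studied exactly.

The manifold $\R^4\times S^3$ carries the asymptotically conical Bryant--Salamon (BS) metric \cite{BS}. It also carries the $\mathbb B_7$ family of asymptotically locally conical (ALC) metrics \cite{Bogo,FHN}, which includes the explicit BGGG metric \cite{BGGG}. Clarke \cite{Clarke} found the first non-abelian instantons on the BS metric. Lotay and Oliveira \cite{LO} derived the general $SU(2)^2$-invariant equations and studied them for gauge group $SU(2)$, assuming an extra $U(1)$-symmetry. There are then two homogeneous bundles, $P_1$ and $P_{\mathrm{id}}$. Their main results are a uniqueness theorem for Clarke's family on $P_1$, a description of its bubbling to an instanton on $P_{\mathrm{id}}$, and the existence of a two-parameter family on $P_1$ for the BGGG metric.

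Stein and Turner classified the $SU(2)^3$-invariant instantons with quadratic curvature decay on the BS metric \cite{ST1}, and the $SU(2)^2\times U(1)$-invariant instantons with bounded curvature on $P_1$ for all ALC $\mathbb B_7$ metrics \cite{ST2}. Alonso \cite{Alonso} extended the latter result to coclosed $G_2$-structures. These classifications are for gauge group $SU(2)$. Chi and Sol\'e-Farr\'e \cite{CS} have related classification and bubbling results for $\mathrm{Spin}(7)$-instantons with gauge group $SO(3)$.

\subsection{Summary}

Let $G$ be any compact connected Lie group. Homogeneous $G$-bundles $P_\lambda\to X$ correspond to homomorphisms $\lambda:SU(2)\to G$. Each $\lambda$ determines an $\mathfrak{sl}_2$-triple $(\shh,\she,\shf)$ in $\g_\C$, the nilpotent orbit $\cO_\lambda$ of $\she$, and the Slodowy slice $S_\lambda=\she+\ker\ad\shf$. For $\nu\in\ii\g$, let $\g_{\ge1}(\nu)\subset\g_\C$ be the sum of the eigenspaces of $\ad\nu$ with eigenvalue at least $1$; we use similar notation for other ranges. For $\mu\in\ii\g$ put
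\[
\widetilde S_\lambda(\mu)=\{(\nu,z):\ \nu\in\Ad_G\mu,\ \ z\in S_\lambda\cap\g_{\ge1}(\nu)\}.
\]

In \S\ref{sec:eq} we set up the equations and prove a convexity identity. In \S\ref{sec:asym} we study the ALC metrics, scaled as in \eqref{eq:ALC}. We show that an invariant instanton with bounded curvature is asymptotic to an abelian instanton $A^\mu$, for some $\mu\in\ii\g$ which we call its \emph{mass}. We say that $\mu$ is \emph{resonant} if $1$ is an eigenvalue of $\ad\mu$. The holonomy around the circle at infinity is $\exp(4\pi\ii\mu)$. So the usual assumption that this holonomy is generic (compare \cite{CLS}) implies non-resonance.

Let $\cM(\lambda,\mu)$ be the space of invariant $G_2$-instantons on $P_\lambda$, in radial gauge, with bounded curvature and mass conjugate to $\mu$. We give it the topology of locally uniform convergence. The moduli space up to invariant gauge transformations is its quotient by the centralizer $C_\lambda\subset G$ of $\lambda$. We call an instanton \emph{symmetric} if it is fixed by the reflection $\sigma$ that exchanges the two factors of $SU(2)^2$, and we write $\cM^\sigma(\lambda,\mu)$ for the set of these. Our main result is completed in \S\ref{sec:sym}.

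\begin{theorem}\label{thm:main}
Equip $X$ with any ALC $\mathbb B_7$ metric, and let $G$ and $\lambda$ be arbitrary.
\begin{itemize}
\item[(a)] The curvature of an $SU(2)^2$-invariant $G_2$-instanton on $P_\lambda$ either grows at least exponentially or decays quadratically. In the second case the instanton has a mass.
\item[(b)] If $\mu$ is not resonant, there is a $C_\lambda$-equivariant homeomorphism
\[
\cM(\lambda,\mu)\cong\widetilde S_\lambda(\mu).
\]
This space is nonempty if and only if $\cO_\lambda$ meets $\g_{\ge1}(\mu)$. It is then a complex manifold of dimension
$\dim\g_{>0}(\mu)+\dim\g_{\ge1}(\mu)-\dim_\C\cO_\lambda$.
\item[(c)] For every $\mu$, resonant or not, $\cM^\sigma(\lambda,\mu)\cong\widetilde S_\lambda(\mu)$. The elements of $\cM(\lambda,\mu)$ that differ from their abelian model by an $L^2$ form on the end are all symmetric, and they correspond to the pairs with $z\in\g_{>1}(\nu)$.
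\end{itemize}
\end{theorem}

\noindent No $U(1)$-symmetry is assumed. The case $G=SU(2)$, $\lambda=1$ gives the instantons of \cite{LO,ST2}. In \S\ref{ss:compact} we extend the bubbling theorem of \cite{LO} to all of these moduli spaces.

\begin{theorem}\label{thm:bubble}
Fix an ALC $\mathbb B_7$ metric, $\lambda$ and $\mu$.
\begin{itemize}
\item[(a)] Every sequence $A^{(n)}$ in $\cM^\sigma(\lambda,\mu)$ has a subsequence that converges smoothly on compact subsets of $X\setminus S^3$. The limit extends smoothly to some $A\in\cM^\sigma(\lambda',\mu)$, where $\cO_\lambda\subset\overline{\cO_{\lambda'}}$.
\item[(b)] Along this subsequence,
$|F_{A^{(n)}}|^2\dvol\rightharpoonup|F_A|^2\dvol+4\pi^2(|\shh'|^2-|\shh|^2)\,\delta_{S^3}$.
\item[(c)] Whenever $\cO_\lambda\subset\overline{\cO_{\lambda'}}$, every element of $\cM^\sigma(\lambda',\mu)$ is such a limit, up to conjugation by $G$.
\end{itemize}
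\end{theorem}

\noindent One might hope to drop non-resonance from Theorem \ref{thm:main}(b). In \S\ref{sec:res} we show that this is impossible.

\begin{theorem}\label{thm:wall}
Fix an ALC $\mathbb B_7$ metric.
\begin{itemize}
\item[(a)] For every resonant $\mu$ there is a $\lambda$ with $\cM(\lambda,\mu)\neq\cM^\sigma(\lambda,\mu)$.
\item[(b)] Let $G$ be simple and $\lambda$ principal. Suppose that $\alpha(\mu)\ge1$ for all simple roots $\alpha$, with equality on the subset $J$. Then $\widetilde S_\lambda(\mu)$ is a point, but $\cM(\lambda,\mu)/C_\lambda$ contains a family of distinct irreducible instantons parametrized by a ball in $\R^J$.
\end{itemize}
\end{theorem}

\noindent Finally, \S\ref{sec:BS} treats the BS metric. Its invariant abelian instantons $A^{\vec\mu}$ are labelled by commuting triples $\vec\mu$ in $\g$, and their pointwise norm is proportional to the distance $t$ from $S^3$ at leading order. A triple is \emph{regular} if its centralizer is a Cartan subalgebra.

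\begin{theorem}\label{thm:BS}
Let $A$ be an $SU(2)^2$-invariant $G_2$-instanton on $P_\lambda$ for the BS metric, in radial gauge, with $G$ and $\lambda$ arbitrary.
\begin{itemize}
\item[(a)] Either $A$ is symmetric or $|A-\sigma^*A|\ge ct^{-3}$ for some $c>0$ and all large $t$.
\item[(b)] If $\lambda$ is trivial, or if $|A-A^{\vec\mu}|=o(t)$ for a regular triple $\vec\mu$, then $A$ is symmetric.
\item[(c)] Symmetric instantons on $P_\lambda$ correspond bijectively to solutions of Nahm's equations on $(0,\infty)$ with a pole of type $\lambda$ at $0$.
\end{itemize}
\end{theorem}

\noindent We do not classify the non-symmetric instantons of resonant mass, or their analogues for the BS metric. The method of \S\ref{sec:sym} is Donaldson's separation of Nahm's equations into a complex and a real equation \cite{Don}, with Kronheimer's treatment of poles \cite{Kron}; see also \cite{Biel}. The estimate in \S\ref{ss:gap} is modelled on the a priori bound for spinors in Seiberg--Witten theory.

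\section{The $SU(2)^2$-invariant equations}\label{sec:eq}

We recall the metrics in \S\ref{ss:metrics} and the invariant connections in \S\ref{ss:bundles}. The ODEs and the convexity identity are in \S\ref{ss:odes}.

We fix an embedding $G\subset U(N)$ and put $\ip{z}{z'}=\operatorname{Re}\tr(z^*z')$, so that $\ip{[u,z]}{z'}=\ip{u}{[z',z^*]}$. The triple $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. Positive constants $c,C$ may change from line to line, and $\asymp$ means that a ratio is bounded above and below by such constants.

\subsection{The metrics}\label{ss:metrics}

Choose a basis of $\mathfrak{su}(2)$ with $[T_j,T_k]=2T_i$, and let $\eta_i^\pm$ be the left-invariant forms on $SU(2)^2$ dual to $(T_i,\pm T_i)$. Write $X=SU(2)^2\times_{\Delta SU(2)}\mathbb H$. Away from the zero section $S^3$, the metrics we consider are
\[
dt^2+\sum_i(2A_i\eta_i^+)^2+(2B_i\eta_i^-)^2,\qquad A_2=A_3,\quad B_2=B_3,
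\]
where \cite[\S2.2]{LO}
\begin{equation}\label{eq:metric}
\begin{aligned}
\dot A_1&=\frac12\Big(\frac{A_1^2}{A_2^2}-\frac{A_1^2}{B_2^2}\Big),&
\dot A_2&=\frac12\Big(\frac{B_1^2+B_2^2-A_2^2}{B_1B_2}-\frac{A_1}{A_2}\Big),\\
\dot B_1&=\frac{A_2^2+B_2^2-B_1^2}{A_2B_2},&
\dot B_2&=\frac12\Big(\frac{A_2^2+B_1^2-B_2^2}{A_2B_1}+\frac{A_1}{B_2}\Big).
\end{aligned}
\end{equation}
Near $t=0$ we have $A_i=t/2+O(t^3)$ and $B_i=b+O(t^2)$, with $b>0$. The BS metric has $A_1=A_2\sim t/3$ and $B_1=B_2\sim t/\sqrt3$ at infinity. An ALC $\mathbb B_7$ metric can be scaled so that \cite{Bogo,FHN}
\begin{equation}\label{eq:ALC}
A_1\to1,\qquad A_2/t,\ B_2/t\to1/\sqrt3,\qquad B_1/t\to2/3 .
\end{equation}

Define $s=\int_0^tA_1\,dt$, and use a prime for $d/ds$. Put
\begin{gather*}
p=\frac{\dot A_1}{A_1},\qquad q=\frac{A_2^2+B_1^2+B_2^2}{A_2B_1B_2},\qquad r=\frac{p-q}2,\\
\kappa=\frac1{A_1}+\frac{A_1}{4A_2^2}+\frac{A_1}{4B_2^2},\qquad R=B_1(A_1A_2B_2)^2 .
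\end{gather*}
Equations \eqref{eq:metric} give $\dot R=qR$. Near $t=0$ we have $s=t^2/4+O(t^4)$, $r+\kappa=1/t+O(t)$ and $r-\kappa=-4/t+O(t)$.

Equations \eqref{eq:metric} also give $\frac d{dt}\big(B_1(B_2^2-A_2^2)\big)=2A_1B_1$. In the ALC case this yields $B_2^2-A_2^2=O(t)$. Hence, as $t\to\infty$,
\begin{equation}\label{eq:decay}
p,\dot\kappa=O(t^{-3}),\quad A_1-1,\ \kappa-1,\ \dot r=O(t^{-2}),\quad q,r=O(t^{-1}),\quad s=t+O(1).
\end{equation}
Moreover $R\asymp t^5$, which is comparable to the volume of the orbit at distance $t$.

\subsection{Homogeneous bundles and invariant fields}\label{ss:bundles}

Let $P_\lambda$ be the pullback to $X$ of $SU(2)^2\times_{(\Delta SU(2),\lambda)}G\to S^3$, and put
\[
\lambda_i=d\lambda(T_i),\qquad \shh=\ii\lambda_1,\qquad \she=\tfrac12(\lambda_2+\ii\lambda_3),\qquad \shf=\she^* .
\]
Given an invariant connection on a homogeneous bundle, parallel transport along the rays normal to $S^3$ identifies the bundle with some $P_\lambda$. In this \emph{radial gauge},
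\[
A=\sum_ia_i^+(t)\,\eta_i^++a_i^-(t)\,\eta_i^-,\qquad a_i^\pm(t)\in\g ,
\]
and the remaining invariant gauge transformations are the constants in $C_\lambda$.

The canonical connection $A^{\rm can}=\sum\lambda_i\eta_i^+$ is smooth on $P_\lambda$. If $A$ is smooth, then $A-A^{\rm can}$ and $F_A$ are bounded near $S^3$, so
\begin{equation}\label{eq:smooth}
a_i^+=\lambda_i+O(t^2),\qquad a_i^-=O(1).
\end{equation}
A partial converse is proved in Appendix \ref{app}. The reflection $\sigma$ acts on $X$ and on $P_\lambda$, with $\sigma^*\eta_i^\pm=\pm\eta_i^\pm$. Thus $A$ is symmetric exactly when all $a_i^-$ vanish.

\subsection{The invariant ODEs}\label{ss:odes}

By \cite[Lemma 3]{LO}, $A$ is a $G_2$-instanton if and only if $\sum[a_i^+,a_i^-]/(A_iB_i)=0$ and
\begin{equation}\label{eq:a}
\begin{aligned}
\dot a_i^+&=\frac{A_i}{2A_jA_k}\big(2a_i^+-[a_j^+,a_k^+]\big)-\frac{A_i}{2B_jB_k}\big(2a_i^+-[a_j^-,a_k^-]\big),\\
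\dot a_i^-&=\frac{B_i}{2B_jA_k}\big([a_j^-,a_k^+]-2a_i^-\big)+\frac{B_i}{2A_jB_k}\big([a_j^+,a_k^-]-2a_i^-\big).
\end{aligned}
\end{equation}
Let $v_i^\pm$ be the orthonormal frame dual to $2A_i\eta_i^+$, $2B_i\eta_i^-$. The components of $A$ in this frame are $x_i=a_i^+/(2A_i)$ and $y_i=a_i^-/(2B_i)$. By \eqref{eq:metric} the equations become
\begin{equation}\label{eq:xy}
\dot x_i=p_ix_i-[x_j,x_k]+[y_j,y_k],\qquad
\dot y_i=-q_iy_i+[x_j,y_k]+[y_j,x_k],\qquad \sum_i[x_i,y_i]=0,
\end{equation}
where $p_1=p$, $q_1=q$, $p_2=p_3=\kappa+r$ and $q_2=q_3=\kappa-r$.

The curvature $F=F_A$ has $F(v_i^+,v_i^-)=[x_i,y_i]$ and \cite[Lemma 2]{LO}
\begin{equation}\label{eq:curv}
\begin{aligned}
F(v_j^+,v_k^+)&=[x_j,x_k]-\tfrac{A_i}{A_jA_k}x_i,& F(v_j^-,v_k^-)&=[y_j,y_k]-\tfrac{A_i}{B_jB_k}x_i,\\
F(v_j^+,v_k^-)&=[x_j,y_k]-\tfrac{B_i}{A_jB_k}y_i,& F(v_j^-,v_k^+)&=[y_j,x_k]-\tfrac{B_i}{B_jA_k}y_i .
\end{aligned}
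\end{equation}
Equations \eqref{eq:a} say that $F(\partial_t,v_i^+)=F(v_j^-,v_k^-)-F(v_j^+,v_k^+)$ and $F(\partial_t,v_i^-)=F(v_j^+,v_k^-)+F(v_j^-,v_k^+)$.

In terms of $\phi=\ii x_1$, $\psi=\ii y_1$, $\beta=x_2+\ii x_3$ and $\zeta=y_2+\ii y_3$, the system \eqref{eq:xy} reads
\begin{equation}\label{eq:cx}
\begin{aligned}
\dot\phi&=p\phi-\tfrac12[\beta,\beta^*]+\tfrac12[\zeta,\zeta^*],&
\dot\beta&=(r+\kappa)\beta-[\phi,\beta]+[\psi,\zeta],\\
\dot\psi&=-q\psi+[\phi,\psi]+[\beta,\zeta^*],&
\dot\zeta&=(r-\kappa)\zeta+[\phi,\zeta]+[\psi,\beta].
\end{aligned}
\end{equation}
The constraint is the anti-Hermitian part of the equation for $\dot\psi$. Taking $\phi=A_1\mu$ and the other fields zero gives the abelian instanton $A^\mu=-2\ii A_1^2\mu\,\eta_1^+$.

The following identity is the source of all our symmetry results.

\begin{lemma}\label{lem:convex}
Let $\Psi=R\psi$ and $\Delta=-\sum_i(\ad_{x_i}^2+\ad_{y_i}^2)\ge0$. Every solution of \eqref{eq:xy} satisfies
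\[
\Psi''=A_1^{-2}\Delta\Psi .
\]
In particular, $|\Psi|$ is a convex function of $s$.
\end{lemma}

\begin{proof}
Put $Q=[x_2,y_3]+[y_2,x_3]$, so that $\frac d{dt}(Ry_1)=RQ$. Differentiate $Q$ using \eqref{eq:xy}. The linear terms contribute $2rQ$. The terms containing $y_1$ contribute $-\sum_{i=2,3}(\ad_{x_i}^2+\ad_{y_i}^2)y_1$. By the Jacobi identity and the constraint, the terms containing $x_1$ add up to
\[
[x_1,[x_2,y_2]+[x_3,y_3]]=-\ad_{x_1}^2y_1 .
\]
Hence $\dot Q=2rQ+\Delta y_1$. Since $q+2r=p$, we get $\ddot\Psi=p\dot\Psi+\Delta\Psi$, which is the claim. Wherever $\Psi\ne0$ it gives $|\Psi|''\ge\ip{\Psi''}{\Psi}/|\Psi|\ge0$.
\end{proof}

\section{Asymptotics and symmetry}\label{sec:asym}

From here until \S\ref{sec:BS} the metric is ALC. We determine the possible behaviour at infinity in \S\ref{ss:gap}, and combine it with Lemma \ref{lem:convex} in \S\ref{ss:reflect}.

\subsection{Asymptotics of the solutions}\label{ss:gap}

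\begin{lemma}\label{lem:alg}
There is $c>0$ such that, for all $u,z\in\g_\C$, either $|z-[u,z]|\ge c|z|$ or $|[z,z^*]|\ge c|z|^2$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $z_n\to z$ with $z_n-[u_n,z_n]\to0$ and $[z,z^*]=0$. Since $\tr(z_n^{m-1}[u_n,z_n])=0$, we get $\tr z^m=0$ for all $m\ge1$. So $z$ is both nilpotent and normal, which contradicts $|z|=1$.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $A$ solve \eqref{eq:cx} for all large $t$, and put $\xi=(\beta,\zeta)$.
\begin{itemize}
\item[(a)] If $\xi$ is unbounded, then $|F_A|\ge e^{\delta t}$ for some $\delta>0$ and all large $t$.
\item[(b)] If $\xi$ is bounded, then $\mu=\lim\phi$ exists, $|A-A^\mu|=O(t^{-1})$ and $|F_A|=O(t^{-2})$.
\item[(c)] If, in addition, $\mu$ is not resonant, then $\xi$ decays exponentially.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\dot\xi=(r+U+V)\xi$, where $U$ and $V$ are the self-adjoint operators
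\[
U\xi=(\kappa\beta-[\phi,\beta],\,-\kappa\zeta+[\phi,\zeta]),\qquad V\xi=([\psi,\zeta],[\psi,\beta]).
\]
Let $n=|\xi|^2$ and $m=\ip{(U+V)\xi}\xi$. Then
\[
\dot n=2rn+2m,\qquad \dot m=2rm+2|(U+V)\xi|^2+\ip{(\dot U+\dot V)\xi}\xi .
\]
Put $M=[\beta,\beta^*]-[\zeta,\zeta^*]$. Let $P_+$ and $P_-$ be the Hermitian and anti-Hermitian parts of $[\beta,\zeta^*]$, so that $P_-=-[\phi,\psi]$. From \eqref{eq:cx},
\begin{align*}
|(U+V)\xi|^2&=|U\xi|^2+|V\xi|^2+2|P_-|^2,\\
\ip{\dot U\xi}\xi&=\tfrac12|M|^2+p\ip{U\xi}\xi+(\dot\kappa-p\kappa)(|\beta|^2-|\zeta|^2),\\
\ip{\dot V\xi}\xi&=2|P_+|^2-q\ip{V\xi}\xi .
\end{align*}
The Jacobi identity gives $\ip{[\beta,\beta^*]}{[\zeta,\zeta^*]}=|[\beta,\zeta^*]|^2-|[\beta,\zeta]|^2$. Therefore
\[
|M|^2+2|[\beta,\zeta^*]|^2\ge|[\beta,\beta^*]|^2+|[\zeta,\zeta^*]|^2 .
\]
By \eqref{eq:decay}, the remaining terms in $\ddot n$ are at most $Ct^{-1}(|U\xi|+|V\xi|)\sqrt n+Ct^{-2}n$ in absolute value. Absorbing these, we obtain
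\begin{equation}\label{eq:weitz}
\ddot n\ge|U\xi|^2+|[\beta,\beta^*]|^2+|[\zeta,\zeta^*]|^2-Ct^{-2}n .
\end{equation}
Apply Lemma \ref{lem:alg} with $u=\phi/\kappa$ to the larger of $\beta$ and $\zeta$. This gives $c$, $C_0$ and $T$ such that
\begin{equation}\label{eq:KO}
\ddot n\ge c\min(n,n^2)\qquad\text{whenever }t\ge T\text{ and }n\ge C_0t^{-2}.
\end{equation}
We may take $T^2>\max(6/c,C_0)$.

(a) At some time beyond $T$ we have $n>1$ and $\dot n>0$. By \eqref{eq:KO} these inequalities persist and $n$ grows at least exponentially. It remains to show that $|F|\ge c|\xi|-C$.

By \eqref{eq:curv}, $[\phi,\beta]-\beta/A_1=F(v_3^+,v_1^+)+\ii F(v_1^+,v_2^+)$. If this has norm at least $c|\beta|$, then $|F|\ge c|\beta|$. If not, then $|[\beta,\beta^*]|\ge c|\beta|^2$ by Lemma \ref{lem:alg}, and also $\ip\phi{[\beta,\beta^*]}=\ip{[\phi,\beta]}\beta=O(|\beta|^2)$. Pairing
\[
\ii F(v_2^+,v_3^+)=\tfrac12[\beta,\beta^*]-A_1A_2^{-2}\phi
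\]
with $[\beta,\beta^*]$ then gives $|F|\ge c|\beta|^2-C$. The same argument applies to $\zeta$, using $F(v_3^-,v_1^+)+\ii F(v_1^+,v_2^-)$ and $F(v_2^-,v_3^-)$.

(b) Choose $C_1>\max(C_0,6/c,T^2n(T))$. For $\varepsilon>0$, the function $n-C_1t^{-2}-\varepsilon t$ is negative at $T$ and near infinity. By \eqref{eq:KO} it has no positive maximum. Hence $n\le C_1t^{-2}$.

Now $\frac d{dt}(\phi/A_1)=O(t^{-2})$ and $\frac d{dt}(R\psi)=RP_+=O(t^3)$. So $\phi=\mu+O(t^{-1})$ for some $\mu$, and $\psi=O(t^{-1})$. It follows that $\dot\xi=U_\infty\xi+O(t^{-2})$, where $U_\infty=\lim U$. Since $\xi$ is bounded, variation of constants in each nonzero eigenspace of $U_\infty$ gives $U_\infty\xi=O(t^{-2})$. Thus $[\phi,\beta]-\beta/A_1$ and $[\phi,\zeta]-\zeta/A_1$ are $O(t^{-2})$. The constraint gives $[x_1,y_1]=O(t^{-2})$. All other components in \eqref{eq:curv} are $O(t^{-2})$ term by term.

(c) In this case $U_\infty$ is invertible, so \eqref{eq:weitz} gives $\ddot n\ge cn$ for large $t$. Since $n\to0$, it decays exponentially.
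\end{proof}

\noindent This proves Theorem \ref{thm:main}(a).

\subsection{Reflection symmetry}\label{ss:reflect}

\begin{proposition}\label{prop:sym}
Let $A$ be a smooth invariant instanton on $P_\lambda$. Either $A$ is symmetric or $|\Psi|\ge cs$ for all large $s$. If $\xi$ is square integrable on the end of $X$, then $A$ is symmetric. In particular, $\cM(\lambda,\mu)=\cM^\sigma(\lambda,\mu)$ for non-resonant $\mu$.
\end{proposition}

\begin{proof}
By \eqref{eq:smooth}, $\Psi\to0$ as $s\to0$. So Lemma \ref{lem:convex} shows that either $|\Psi|\ge cs$ for large $s$, or $\psi\equiv0$. In the second case \eqref{eq:cx} gives
\[
[\beta^*,\zeta]=0,\qquad \dot\zeta=(r-\kappa)\zeta+[\phi,\zeta].
\]
Suppose that $\zeta\not\equiv0$. Then $\zeta$ vanishes nowhere. As $t\to0$ we have $t\phi\to\shh$ and $t\beta^*\to2\shf$. Every limit point of $\zeta/|\zeta|$ therefore lies in $\ker\ad\shf$, on which $\ad\shh\le0$. Hence
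\[
\limsup_{t\to0}\ t\,\frac d{dt}\log|\zeta|\le-4 .
\]
This makes $\zeta$ unbounded near $t=0$, contrary to \eqref{eq:smooth}. So $\zeta\equiv0$ and $A$ is symmetric.

If $\xi\in L^2$, then $|\dot\Psi|=R|P_+|\le CR|\xi|^2$ is integrable at infinity. So $\Psi$ is bounded and $A$ is symmetric. The last statement now follows from Proposition \ref{prop:gap}(c).
\end{proof}

\section{Symmetric $G_2$-instantons}\label{sec:sym}

We now classify the symmetric instantons of any mass. In \S\ref{ss:symodes} we rewrite the equations on a symmetric space, and in \S\ref{ss:init} we analyse the singular orbit. The classification is in \S\ref{ss:class}, and the compactness theorem is in \S\ref{ss:compact}.

\subsection{The symmetric ODEs}\label{ss:symodes}

Let $\varpi$ solve $\dot\varpi=(r+\kappa)\varpi$ with $\varpi\sim t/2$ at $0$. Put $\Phi=\phi/A_1$, $Z=\beta/\varpi$ and $w=\varpi^2/A_1^2$. For $\psi=\zeta=0$, the system \eqref{eq:cx} becomes
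\begin{equation}\label{eq:nahm}
Z'=-[\Phi,Z],\qquad \Phi'=-\tfrac12w\,[Z,Z^*].
\end{equation}
Near $0$ we have $w=1+O(s)$. Since $\frac d{dt}\log(A_1Rw)=2\kappa$, we have $w\asymp s^{-5}e^{2s}$ at infinity. Call a solution on $(0,\infty)$ \emph{admissible} if $\beta$ is bounded at infinity. By Proposition \ref{prop:gap}, this is equivalent to the curvature being bounded at infinity.

\begin{lemma}\label{lem:bounds}
There is a constant $C$, depending only on the metric and $G$, such that every admissible solution, with mass $\mu$, satisfies
\[
|Z|\le Ce^{-s}\max(s^{-1},1),\qquad |\Phi-\mu|\le C\min(s^{-1},s^{-4}).
\]
\end{lemma}

\begin{proof}
We may assume that $Z\neq0$. For $u=\log|Z|$, equations \eqref{eq:nahm} give
\[
u''=\frac{w\,|[Z,Z^*]|^2}{2|Z|^2}+2\,\frac{|[\Phi,Z]|^2|Z|^2-\ip{[\Phi,Z]}Z^2}{|Z|^4}\ \ge\ \frac{w\,|[Z,Z^*]|^2}{2|Z|^2}.
\]
So $u+s$ is convex. It is at most $\frac52\log s+O(1)$ at infinity, and is therefore nonincreasing.

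The element $Z$ stays in one adjoint orbit and tends to $0$, so it is nilpotent. By compactness, $|[Z,Z^*]|\ge c|Z|^2$ on the nilpotent cone. Hence $u''\ge c^2e^{2u}$ on $(0,2)$, for a fixed $c>0$. For $l<s_0\le1$, the function
\[
-\log\Big(\frac{2cl}\pi\cos\frac{\pi(s-s_0)}{2l}\Big)
\]
satisfies the corresponding equality and blows up at $s_0\pm l$. So it dominates $u$, and $|Z(s_0)|\le C/s_0$. Monotonicity of $u+s$ gives the bound for $s\ge1$. The bound on $\Phi$ follows by integrating \eqref{eq:nahm} from infinity.
\end{proof}

Let $\cH=G\backslash G_\C$. Give it the right-invariant metric in which the speed of a path $[g(s)]$ is the norm of the Hermitian part of $g'g^{-1}$. Then $\cH$ is a Hadamard manifold. For $z\in\g_\C$, the function $U_z([g])=|\Ad_gz|^2$ is convex, since along each geodesic it is a sum of exponentials.

Every path $\gamma$ in $\cH$ has a \emph{horizontal} lift $g$, for which $\Phi=-g'g^{-1}$ is Hermitian. This lift is unique up to left multiplication by a constant in $G$. With $Z=\Ad_gz$, the first equation in \eqref{eq:nahm} holds automatically. The second says that
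\[
E_z(\gamma):=\nabla_s\gamma'-\tfrac w4\operatorname{grad}U_z(\gamma)=0 .
\]
Every solution of \eqref{eq:nahm} arises in this way. The next lemma is a version of the argument in \cite{Don}. It holds for any smooth positive weight $w$.

\begin{lemma}\label{lem:solve}
Fix $z\in\g_\C$, and call $\gamma$ a solution if $E_z(\gamma)=0$.
\begin{itemize}
\item[(a)] The distance between two solutions on $(0,\infty)$ is convex. If it is bounded at infinity, it is nonincreasing. If it also tends to $0$ as $s\to0$, the solutions coincide.
\item[(b)] Locally uniformly bounded families of solutions have locally uniformly bounded speeds, and so are precompact in $C^\infty_{\rm loc}$. The same holds if $z$ and $w$ vary in compact families.
\item[(c)] Let $\gamma_0$ be a path for which
$\Theta(s)=\int_0^\infty\min(s,\varsigma)\,|E_z(\gamma_0)(\varsigma)|\,d\varsigma$
is finite. Then there is a solution $\gamma$ with $d(\gamma,\gamma_0)\le\Theta$.
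\end{itemize}
\end{lemma}

\begin{proof}
Nonpositive curvature and the convexity of $U_z$ give, for any two paths,
\[
d(\gamma_1,\gamma_2)''\ge-|E_z(\gamma_1)|-|E_z(\gamma_2)|
\]
in the sense of distributions. This proves (a).

In (b) the accelerations are locally bounded. For a fixed point $o$ we then have $(d(\gamma,o)^2)''\ge2|\gamma'|^2-C$, which bounds the speeds locally in $L^2$. The speeds are uniformly Lipschitz, so they are locally bounded.

For (c), minimize $\int\frac12|\gamma'|^2+\frac w4U_z(\gamma)$ over paths on $[1/L,L]$ with the same endpoints as $\gamma_0$. The Dirichlet Green's function of this interval is at most $\min(s,\varsigma)$. So the minimizer is within distance $\Theta$ of $\gamma_0$. Let $L\to\infty$ and apply (b).
\end{proof}

\subsection{Initial conditions}\label{ss:init}

A solution of \eqref{eq:nahm} has a \emph{pole of type $\lambda$} if, for some $\delta>0$,
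\begin{equation}\label{eq:pole}
s\Phi=\shh/2+O(s^\delta),\qquad sZ=\she+O(s^\delta)\qquad\text{as }s\to0 .
\end{equation}
This says that $a_i^+\to\lambda_i$ at a power rate. By \eqref{eq:smooth}, it holds for smooth instantons on $P_\lambda$.

We use two standard facts \cite[\S2]{GG}, \cite{Kron}. The slice $S_\lambda$ is transverse to every adjoint orbit that it meets. Also, the adjoint action gives an isomorphism
\begin{equation}\label{eq:GG}
\exp\g_{<0}(\shh)\times S_\lambda\longrightarrow\she+\g_{<2}(\shh).
\end{equation}
Finally, since $\ker\ad\shf\subset\g_{\le0}(\shh)$, every $z\in S_\lambda$ satisfies
\begin{equation}\label{eq:contract}
s\Ad(s^{-\shh/2})z=\she+O(s)\qquad\text{as }s\to0,
\end{equation}
and the left-hand side lies in $S_\lambda$.

\begin{lemma}\label{lem:normal}
If $(\Phi,Z)$ has a pole of type $\lambda$, there is a unique solution of $g'=-\Phi g$ in $G_\C$ such that $g\,s^{\shh/2}\to1$ as $s\to0$ and the constant $z=\Ad_g^{-1}Z$ lies in $S_\lambda$. The norm of $z$ is bounded in terms of the constants in \eqref{eq:pole}.
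\end{lemma}

\begin{proof}
We may assume that $\delta<1/2$. Write $g=e^us^{-\shh/2}$ and $\tau=\log s$. The equation becomes
\[
\partial_\tau u+\tfrac12[\shh,u]=\frac{\ad u}{e^{\ad u}-1}\big(\tfrac12\shh-s\Phi\big).
\]
The eigenvalues of $\frac12\ad\shh$ lie in $\frac12\mathbb Z$. So the operator on the left has a right inverse on functions that are $O(e^{\delta\tau})$ on $(-\infty,\tau_0]$, with norm independent of $\tau_0$. For $\tau_0\ll0$, the contraction mapping theorem gives a solution $u=O(s^\delta)$.

Now \eqref{eq:pole} gives $s\Ad(s^{-\shh/2})z\to\she$, which means that $z\in\she+\g_{<2}(\shh)$. The other solutions with $g\,s^{\shh/2}\to1$ are the $gn$ with $s^{-\shh/2}ns^{\shh/2}\to1$, that is, with $n\in\exp\g_{<0}(\shh)$. By \eqref{eq:GG}, exactly one choice of $n$ puts $z$ in $S_\lambda$. All the estimates depend only on the constants in \eqref{eq:pole}.
\end{proof}

\subsection{Solutions and their properties}\label{ss:class}

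\begin{proposition}\label{prop:class}
Admissible solutions of \eqref{eq:nahm} with a pole of type $\lambda$ and mass conjugate to $\mu$ correspond bijectively to points of $\widetilde S_\lambda(\mu)$. Each of them extends smoothly over $S^3$ on $P_\lambda$. The resulting map $\widetilde S_\lambda(\mu)\to\cM^\sigma(\lambda,\mu)$ is a $C_\lambda$-equivariant homeomorphism.
\end{proposition}

\begin{proof}
\emph{The data of a solution.} Take $g$ and $z$ from Lemma \ref{lem:normal}, and put $\gamma=[g]$. By Lemma \ref{lem:bounds}, the acceleration of $\gamma$ is $O(s^{-5})$ at infinity. Apply Lemma \ref{lem:solve}(c) to $\gamma(1+s)$ with the zero potential. It shows that $\gamma$ stays a bounded distance from a geodesic ray as $s\to\infty$. Hence there is a unique $\nu\in\ii\g$ such that
\begin{equation}\label{eq:ray}
g(s)=m(s)e^{-s\nu},\qquad\text{with $m(s)$ in a compact subset of $G_\C$ for $s\ge1$.}
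\end{equation}
Since $|Z|=O(e^{-s})$, we get $z\in\g_{\ge1}(\nu)$.

Let $\mu_A$ be the mass. For fixed $L$, the element $g(s+L)g(s)^{-1}=m(s+L)e^{-L\nu}m(s)^{-1}$ tends to $e^{-L\mu_A}$. So the Cartan projections of $e^{-L\mu_A}$ and $e^{-L\nu}$ differ by an amount that is bounded independently of $L$. Thus $\nu$ is conjugate to $\mu_A$, and $(\nu,z)\in\widetilde S_\lambda(\mu)$. The construction is $C_\lambda$-equivariant.

\emph{Injectivity.} Two solutions with the same data give the same path $\gamma$, by Lemma \ref{lem:solve}(a). The condition $g\,s^{\shh/2}\to1$ then fixes the horizontal lift.

\emph{Existence.} Given $(\nu,z)\in\widetilde S_\lambda(\mu)$, choose a smooth path $\gamma_0$ with
\begin{equation}\label{eq:model}
\gamma_0=[s^{-\shh/2}]\ \text{ for }s\le1,\qquad \gamma_0=[e^{-s\nu}]\ \text{ for }s\ge2 .
\end{equation}
The pair $(\shh/2s,\she/s)$ solves \eqref{eq:nahm} with $w=1$. So \eqref{eq:contract} gives $|E_z(\gamma_0)|=O(s^{-1})$ near $0$. At infinity, $z\in\g_{\ge1}(\nu)$ gives $|E_z(\gamma_0)|=O(s^{-5})$. By Lemma \ref{lem:solve}(c) there is a solution with
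\[
d(\gamma,\gamma_0)\le C\min(s^{4/5},1).
\]
It has $|Z|=O(e^{-s})$, so it is admissible.

Near $0$, write $\gamma=[e^us^{-\shh/2}]$ with $u$ Hermitian and $u=O(s^{4/5})$, and put $\tau=\log s$. The equation is a second order ODE for $u(\tau)$. It depends on $\tau$ only through $w=1+O(s)$ and the quantity \eqref{eq:contract}, and $u=0$ solves the limiting equation. Lemma \ref{lem:solve}(b), applied on unit intervals in $\tau$, bounds $\partial_\tau u$. Hence
\[
|\partial_\tau^2u|\le C(|u|+|\partial_\tau u|+s),
\]
and interpolation gives $\partial_\tau u=O(s^{4/5})$.

The anti-Hermitian part of the logarithmic derivative of $e^us^{-\shh/2}$ is therefore $O(s^{-1/5})$. We remove it by a $G$-valued factor $1+O(s^{4/5})$. The resulting horizontal lift satisfies \eqref{eq:pole} with $\delta=4/5$, and its data are $(\nu,z)$. Since $a_i^+=\lambda_i+O(t^{8/5})$, the connection is smooth by Lemma \ref{lem:reg}.

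\emph{Topology.} Let $(\nu_n,z_n)\to(\nu,z)$, and choose convergent models \eqref{eq:model}. The estimates above are uniform in $n$. By Lemma \ref{lem:solve}(a),(b), the solutions converge away from $S^3$ to the solution with data $(\nu,z)$. The uniform bound $|A-A^{\rm can}|\le Ct^{3/5}$ gives convergence near $S^3$ too. So the map is continuous.

Conversely, a locally uniformly convergent sequence of instantons satisfies \eqref{eq:pole} uniformly with $\delta=1/2$. Its data $z_n$ are bounded by Lemma \ref{lem:normal}, and $\Ad_G\mu$ is compact. So the map is also proper, and hence is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b),(c)]
The homeomorphisms come from Propositions \ref{prop:sym} and \ref{prop:class}.

The pairs $(\nu,z)$ with $\nu\in\Ad_G\mu$ and $z\in\g_{\ge1}(\nu)$ form the homogeneous vector bundle $G_\C\times_P\g_{\ge1}(\mu)$. Here $P$ is the parabolic subgroup with Lie algebra $\g_{\ge0}(\mu)$. The projection to $\g_\C$ is $G_\C$-equivariant, so it is transverse to $S_\lambda$, which has codimension $\dim_\C\cO_\lambda$. This gives smoothness and the dimension formula.

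The projection is proper, so its image is a closed invariant cone. By \eqref{eq:contract}, this cone meets $S_\lambda$ if and only if it contains $\she$. This gives the existence criterion.

Finally, instantons that differ from their abelian model by an $L^2$ form are symmetric by Proposition \ref{prop:sym}. For a symmetric instanton, \eqref{eq:ray} gives
\[
\int_1^\infty R|\beta|^2\,ds\asymp\int_1^\infty e^{2s}|e^{-s\ad\nu}z|^2\,ds .
\]
This is finite exactly when $z\in\g_{>1}(\nu)$. In that case both $\beta$ and $\Phi-\mu_A$ decay exponentially.
\end{proof}

\begin{example}
Let $G=SU(n)$ and let $\mu$ be non-resonant. If $\lambda$ is the irreducible representation, there is exactly one instanton when all gaps between consecutive eigenvalues of $\mu$ exceed $1$, and there is none otherwise. If $n=3$, $\lambda$ is the representation $\C^2\oplus\C$, and both gaps exceed $1$, then $\cM(\lambda,\mu)$ is the minimal resolution of $\C^2/\mathbb Z_3$.
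\end{example}

\subsection{Compactness properties of the moduli spaces}\label{ss:compact}

On $\g^3$ consider the function
\[
\cC(a)=\sum_i|a_i|^2-\ip{a_1}{[a_2,a_3]} .
\]
Its critical points are the triples $(\lambda_1,\lambda_2,\lambda_3)$, with critical value $|\shh|^2$. They form finitely many $G$-orbits, which are nondegenerate in the sense of Bott because $H^1(\mathfrak{su}(2),\g)=0$.

Under $s=e^{2\tau}/4$, $a_1=-2\ii s\Phi$ and $a_2+\ii a_3=2sZ$, the gradient lines $\partial_\tau a=\nabla\cC(a)$ are the solutions of \eqref{eq:nahm} with $w=1$. They are $SU(2)$-invariant anti-self-dual connections on $\R^4\setminus\{0\}$. Kronheimer \cite{Kron} proved that a gradient line runs from the orbit of $\lambda$ at $-\infty$ to the orbit of $\lambda'$ at $+\infty$ if and only if $\cO_\lambda\subset\overline{\cO_{\lambda'}}$.

\begin{proof}[Proof of Theorem \ref{thm:bubble}]
(a) By Lemma \ref{lem:bounds}, a subsequence converges smoothly on compact subsets of $\{t>0\}$ to an admissible solution $A$, with mass conjugate to $\mu$. The same lemma bounds the coefficients $a^+$ uniformly for $t\le1$. With $\tau=\log t$, equation \eqref{eq:a} therefore gives
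\begin{equation}\label{eq:flow}
\partial_\tau a^+=\nabla\cC(a^+)+O(e^{2\tau})\qquad(\tau\le0),
\end{equation}
uniformly for $A$ and all $A^{(n)}$. In particular $\partial_\tau\cC(a^+)=|\partial_\tau a^+|^2+O(e^{2\tau})$, so $\mathcal E(\tau)=\int_{-\infty}^\tau|\partial_\tau a^+|^2$ is uniformly bounded.

Consider the limit $A$. As $\tau\to-\infty$, we have $\nabla\cC(a^+)\to0$, so $a^+$ approaches one critical orbit, say with critical value $\cC_0$. Near this orbit, nondegeneracy gives $|\cC-\cC_0|\le C|\nabla\cC|^2$. Hence $\mathcal E\le C\partial_\tau\mathcal E+Ce^{2\tau}$, and $\mathcal E$ decays exponentially as $\tau\to-\infty$. So $a^+$ converges exponentially in $\tau$ to a critical point $\lambda'$. Thus $A$ has a pole of type $\lambda'$, and it is smooth on $P_{\lambda'}$ by Proposition \ref{prop:class}.

To compare $\lambda$ and $\lambda'$, fix disjoint invariant neighbourhoods of the critical orbits. The bounds on $\mathcal E$ and on the speed show that, after passing to a subsequence, $A^{(n)}$ lies outside these neighbourhoods only within a bounded distance of finitely many times $\tau_n^1<\dots<\tau_n^l$. We may assume that the gaps between these times diverge. If $\tau_n^j\to-\infty$, the translates centred at $\tau_n^j$ subconverge to a bounded gradient line, by \eqref{eq:flow}. Between two consecutive times the solution stays in one neighbourhood. So these lines form a chain, possibly empty, from the orbit of $\lambda$ to that of $\lambda'$. Kronheimer's theorem gives $\cO_\lambda\subset\overline{\cO_{\lambda'}}$.

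(b) For a symmetric instanton, $F(\partial_t,v_i^+)+F(v_j^+,v_k^+)=F(v_j^-,v_k^-)$. Squaring this and using \eqref{eq:curv} gives
\[
|F|^2=\frac1{4A_1A_2^2}\,\frac d{dt}\cC(a^+)+2\sum_i|F(v_j^-,v_k^-)|^2 .
\]
The last sum is uniformly bounded for $t\le1$. The orbit at distance $t$ has volume $16\pi^2A_1A_2^2\operatorname{Vol}(S^3)B_1B_2^2/b^3$. Integrating by parts, we find
\[
\int_{t\le T}|F_{A^{(n)}}|^2\dvol=4\pi^2\operatorname{Vol}(S^3)\big(\cC(a^{+,(n)}(T))-|\shh|^2\big)+O(T^2),
\]
uniformly in $n$. The same formula holds for $A$, with $\shh'$ in place of $\shh$. Subtract, let $n\to\infty$, and then let $T\to0$. The defect measure is invariant and supported on $S^3$, so this determines it.

(c) Let $\widehat\gamma$ be the solution on $P_{\lambda'}$ with data $(\nu',z')$. Choose a gradient line from the orbit of $\lambda$ to $\lambda'$. It converges exponentially at both ends, so the proof of Lemma \ref{lem:normal} applies at both ends. At $s=\infty$ it gives $z\in\she'+\g_{>2}(\shh')=\Ad(\exp\g_{>0}(\shh'))\she'$, so we may normalize $z=\she'$. We obtain a solution $\gamma_B$, with $w=1$ and $z=\she'$, and an element $g_0\in G_\C$ with $\Ad_{g_0}\she'\in S_\lambda$, such that
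\[
d(\gamma_B,[s^{-\shh/2}g_0])\to0\ \text{ as }s\to0,\qquad d(\gamma_B,[s^{-\shh'/2}])\to0\ \text{ as }s\to\infty .
\]

By \eqref{eq:contract}, $z'_\varepsilon=\varepsilon\Ad(\varepsilon^{-\shh'/2})z'$ tends to $\she'$ as $\varepsilon\to0$. By transversality there are $g_\varepsilon\to g_0$ with $\Ad_{g_\varepsilon}z'_\varepsilon\in S_\lambda$. Define a model path as follows. For $s\ge2\varepsilon$ it is the model \eqref{eq:model} for $(\nu',z')$. For $s\le\varepsilon$ it is
\[
[(s/\varepsilon)^{-\shh/2}g_\varepsilon\,\varepsilon^{-\shh'/2}].
\]
On $[\varepsilon,2\varepsilon]$, interpolate with bounds that are uniform in the variable $s/\varepsilon$. The error $E_{z'}$ is at most $C/(s\varepsilon)$ on $(0,2\varepsilon]$. So Lemma \ref{lem:solve}(c) gives a solution $\gamma_\varepsilon$ within distance $C\min((s/\varepsilon)^{4/5},1)$ of the model.

The element $\varepsilon^{\shh/2}g_\varepsilon\varepsilon^{-\shh'/2}$ conjugates $z'$ into $S_\lambda$. After right translation by its inverse, $\gamma_\varepsilon$ is asymptotic to $[s^{-\shh/2}]$ at $0$. At infinity it is a bounded distance from a ray $[e^{-s\nu}]$ with $\nu$ conjugate to $\mu$. By Lemma \ref{lem:solve}(a), it is one of the solutions of Proposition \ref{prop:class}, so it defines an element of $\cM^\sigma(\lambda,\mu)$.

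The rescaled paths $\gamma_\varepsilon(\varepsilon s)\,\varepsilon^{\shh'/2}$ solve the equation with weight $w(\varepsilon s)$ and element $z'_\varepsilon$. By Lemma \ref{lem:solve}(b) they subconverge, and by Lemma \ref{lem:solve}(a) every limit equals $\gamma_B$. For fixed $L$, therefore,
\[
d\big(\gamma_\varepsilon(\varepsilon L),\widehat\gamma(\varepsilon L)\big)\longrightarrow d\big(\gamma_B(L),[L^{-\shh'/2}]\big)\qquad\text{as }\varepsilon\to0 .
\]
The right-hand side tends to $0$ as $L\to\infty$. The function $d(\gamma_\varepsilon,\widehat\gamma)$ is nonincreasing in $s$. Hence $\gamma_\varepsilon\to\widehat\gamma$ smoothly on compact subsets of $(0,\infty)$. Along a subsequence, the horizontal lifts then converge up to a constant in $G$.
\end{proof}

\section{Resonant masses}\label{sec:res}

In this section we prove Theorem \ref{thm:wall}. Part (a) follows from an elementary solution, and part (b) from a perturbation argument.

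\subsection{Elementary solutions}

Suppose that $\alpha(\mu)=1$ for a root $\alpha$. Let $\lambda$ be the root homomorphism, with $\shh=\alpha^\vee$. Then $\mu-\shh/2$ commutes with the image of $\lambda$. The connection $\sum\lambda_i(\eta_i^++\eta_i^-)$ is smooth on $P_\lambda$, and it is flat by \eqref{eq:curv}. So
\[
\sum_i\lambda_i(\eta_i^++\eta_i^-)+A^{\mu-\shh/2}
\]
is a non-symmetric element of $\cM(\lambda,\mu)$. This proves Theorem \ref{thm:wall}(a).

\subsection{Irreducible solutions}

\begin{proof}[Proof of Theorem \ref{thm:wall}(b)]
Let $\mathfrak t$ be the centralizer of $\lambda_1$, and conjugate $\mu$ into $\ii\mathfrak t$. The simple roots satisfy $\alpha(\shh)=2$. Choose unit root vectors $E_\alpha$ with $\she=\sum c_\alpha E_\alpha$ and $c_\alpha>0$. Put $H_\alpha=[E_\alpha,E_\alpha^*]$, so that $\shh=\sum c_\alpha^2H_\alpha$.

The only nilpotent element of $S_\lambda$ is $\she$, and it lies in a unique Borel subalgebra. Hence $\widetilde S_\lambda(\mu)=\{(\mu,\she)\}$. The gradient of $U_\she$ is tangent to the flat $\exp(\ii\mathfrak t)\subset\cH$, so the construction in Proposition \ref{prop:class} can be carried out inside this flat. The symmetric solution therefore has $\Phi^0\in\ii\mathfrak t$ and $\beta^0=\sum\beta^0_\alpha E_\alpha$, with $\beta_\alpha^0>0$.

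\emph{The ansatz.} We seek solutions of \eqref{eq:cx} with $\Phi$ and $\Psi=\sum\Psi_\alpha H_\alpha$ in $\ii\mathfrak t$, and with
\[
\beta=\sum\beta_\alpha E_\alpha,\qquad \zeta=\sum\theta_\alpha\beta_\alpha E_\alpha,\qquad \beta_\alpha>0,\quad\theta_\alpha\in\R .
\]
Put $\epsilon=1/(A_1R)$ and $n_\alpha=R\beta_\alpha^2/A_1$. Then \eqref{eq:cx} is equivalent to
\begin{align*}
\Phi'&=-\tfrac12\sum\epsilon n_\alpha(1-\theta_\alpha^2)H_\alpha,&
(\log n_\alpha)'&=2\kappa/A_1-2\alpha(\Phi)+2\epsilon\,\alpha(\Psi)\theta_\alpha,\\
\Psi_\alpha'&=n_\alpha\theta_\alpha,&
(n_\alpha\theta_\alpha)'&=\epsilon n_\alpha(1+\theta_\alpha^2)\,\alpha(\Psi).
\end{align*}
For the symmetric solution we have
\begin{align*}
\epsilon&=b^{-3}s^{-5/2}(1+O(s)),& \epsilon n^0_\alpha&=c_\alpha^2s^{-2}(1+O(s^{4/5}))&&(s\to0),\\
\epsilon&\asymp s^{-5},& n_\alpha^0&\asymp e^{-2(\alpha(\mu)-1)s}&&(s\to\infty).
\end{align*}
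We solve the equation for $\log n_\alpha$ by setting
\[
\Phi=\Phi^0-\tfrac12V',\qquad n_\alpha=n^0_\alpha e^{v_\alpha},\qquad v_\alpha=\alpha(V)+2\int_0^s\epsilon\,\alpha(\Psi)\theta_\alpha .
\]
For a family of functions $f_\alpha$, write $\{f_\alpha\}=\sum\epsilon n_\alpha^0f_\alpha H_\alpha$. Let $\mathcal Lu=u''-\{\alpha(u)\}$. The remaining equations are
\begin{equation}\label{eq:fix}
\begin{gathered}
\mathcal LV=\{e^{v_\alpha}(1-\theta_\alpha^2)-1-\alpha(V)\},\qquad
\mathcal L\Psi=\{(e^{v_\alpha}(1+\theta_\alpha^2)-1)\,\alpha(\Psi)\},\\
\theta_\alpha=e^{-v_\alpha}\Psi_\alpha'/n^0_\alpha .
\end{gathered}
\end{equation}

\emph{The linear problem.} Put $\varrho=\min(s,1)$ and suppose that $|f_\alpha|\le\varrho^{4/5}(1+s)$. The map $u\mapsto\{\alpha(u)\}$ is nonnegative, so $|u|''\ge-|\mathcal Lu|$. As in Lemma \ref{lem:solve}, there is a unique bounded solution $u=\mathcal Gf$ of $\mathcal Lu=\{f_\alpha\}$ that vanishes at $0$. It satisfies $|u|\le C\varrho^{4/5}$ and $u'(\infty)=0$, and $u'=O(s^{-1/5})$ near $0$.

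Near $0$ we have $\mathcal L=\partial_s^2-s^{-2}M_0+O(s^{-6/5})$, where $M_0u=[[u,\she],\shf]$. On the zero weight line of a spin $l$ summand of $\g_\C$, the operator $M_0$ equals $l(l+1)$. The corresponding indicial roots are $l+1$ and $-l$. Since $G$ is simple and $\lambda$ is principal, $l=1$ occurs only on $\R\shh$, and all other $l$ are at least $2$.

Suppose now that also $|f_\alpha|\le s^{14/5}$ for $s\le1$. Variation of constants for $\partial_s^2-s^{-2}M_0$ improves the bound on $u$ first to $O(s^{8/5})$, then to $O(s^2)$, and finally to
\begin{equation}\label{eq:exp}
u=k s^2\shh+O(s^{14/5}),\qquad u'=2ks\,\shh+O(s^{9/5}).
\end{equation}
Here $k\in\R$, and both $k$ and the implied constants are uniformly bounded.

For $\omega=\sum_{\alpha\in J}\omega_\alpha H_\alpha$, cut off the function $s\omega$ for $s\le 1$ and correct it using $\mathcal G$. This gives a solution $\Psi^\omega$ of $\mathcal L\Psi^\omega=0$ with $(\Psi^\omega)'(\infty)=\omega$. It has an expansion \eqref{eq:exp} and depends linearly on $\omega$.

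\emph{The nonlinear problem.} We use the Banach space of continuous triples with norm
\[
\|(V,\Psi,\theta)\|=\sup\frac{|V|}{\varrho^{4/5}}+\sup\frac{|\Psi|}{s\varrho}+\sup\frac{|\theta|}{\varrho^{1/2}} .
\]
Define $\widetilde V$ and $\widetilde\Psi-\Psi^\omega$ by applying $\mathcal G$ to the right-hand sides of the first two equations in \eqref{eq:fix}. Then put $\widetilde\theta_\alpha=e^{-v_\alpha}\widetilde\Psi_\alpha'/n_\alpha^0$.

On a ball of small radius $\rho$ we have $|v_\alpha-\alpha(V)|\le C\rho^2\varrho$. So the two expressions in braces in \eqref{eq:fix} are bounded by $C\rho^2\varrho^{4/5}$ and $C\rho^2s\varrho^{9/5}$ respectively. The linear estimates then control $\widetilde V$ and $\widetilde\Psi$. For $s\le1$, \eqref{eq:exp} and $n_\alpha^0\asymp s^{1/2}$ control $\widetilde\theta$. For $s\ge1$ we have
\[
|\widetilde\Psi_\alpha''|\le C(|\omega|+\rho^2)\,s^{-4}n_\alpha^0 .
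\]
Integrate this from infinity. For $\alpha\in J$ use $n^0_\alpha\asymp1$, and for $\alpha\notin J$ use $\widetilde\Psi_\alpha'(\infty)=0$. In both cases $|\widetilde\Psi_\alpha'|\le C(|\omega|+\rho^2)n_\alpha^0$.

Thus the image of the ball has norm at most $C(|\omega|+\rho^2)$. The same estimates applied to differences give the Lipschitz constant $C(|\omega|+\rho)$. For small $\omega$ we therefore obtain a fixed point of norm $O(|\omega|)$, which depends continuously on $\omega$.

\emph{Properties of the solution.} The field $\xi$ is bounded and $V'(\infty)=0$. So by Proposition \ref{prop:gap}, the solution has quadratic curvature decay and mass $\mu$.

Near $0$ we have $a_i^+=\lambda_i+O(s^{4/5})$. Let $k$ be the coefficient in the expansion \eqref{eq:exp} of $\Psi$. Then $\theta_\alpha=2kb^{-3}s^{1/2}+O(s^{13/10})$. Now
\[
a_1^-=-2\ii\Psi/(A_1A_2B_2)^2,\qquad a_2^-+\ii a_3^-=2B_2\zeta ,
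\]
so $a_i^-=2kb^{-2}\lambda_i+O(s^{4/5})$ for all $i$. By Lemma \ref{lem:reg}, the solution is smooth on $P_\lambda$.

By \eqref{eq:curv},
\[
F(v_3^-,v_1^-)+\ii F(v_1^-,v_2^-)=[\psi,\zeta]-\frac{A_2}{B_1B_2}\beta .
\]
For small $\omega$, this is a regular nilpotent element at $t=1$. No nonzero element of $\g$ commutes with such an element, so the instanton is irreducible. Finally, $C_\lambda$ is the centre of $G$ and $\Psi'(\infty)=\omega$. So different values of $\omega$ give different points of the moduli space.
\end{proof}

\section{The Bryant--Salamon metric}\label{sec:BS}

For the BS metric, the system \eqref{eq:xy} is invariant under rotations of the index $i$. So Lemma \ref{lem:convex} applies to all three components of $Y=(Ry_i)$. We use this to prove Theorem \ref{thm:BS}, and then compare the result with earlier work.

Put $N_i=x_i/A_1$. We have $s\asymp t^2$ and $R\asymp t^7$ at infinity, and
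\begin{equation}\label{eq:BS}
Y_i'=[N_j,Y_k]+[Y_j,N_k],\qquad Y_i''=A_1^{-2}\Delta Y_i .
\end{equation}
The abelian instanton $A^{\vec\mu}$ is given by $N=\vec\mu$ and $Y=0$.

\begin{proof}[Proof of Theorem \ref{thm:BS}]
(a) Write $|[N,Y]|^2=\sum_{i,l}|[N_i,Y_l]|^2$. Then \eqref{eq:BS} gives
\begin{equation}\label{eq:BSconv}
\tfrac12(|Y|^2)''\ge|Y'|^2+|[N,Y]|^2\ge\tfrac32|Y'|^2 .
\end{equation}
It follows that $|Y|^{1/2}$ is convex in $s$. It vanishes at $s=0$ by \eqref{eq:smooth}. So either $Y\equiv0$ or $|Y|\ge cs^2$ for large $s$. In the second case $|y|\ge ct^{-3}$.

(b) If $\lambda$ is trivial, \eqref{eq:smooth} gives $A_1^{-2}\Delta=O(s^{-1})$ and $Y=O(s^2)$ near $0$. Integrating \eqref{eq:BS} twice gives
\[
\sup_{(0,s_0]}|Y|/s\le Cs_0\sup_{(0,s_0]}|Y|/s .
\]
So $Y$ vanishes near $0$, and hence everywhere.

Now suppose that $N\to\vec\mu$ is regular and $y/A_1\to0$. Assume for a contradiction that $Y\not\equiv0$. The quadratic terms in \eqref{eq:xy} are the gradient of
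\[
W(x,y)=-\ip{x_1}{[x_2,x_3]}+\sum_i\ip{x_i}{[y_j,y_k]} .
\]
The bounded function $u=(x,y)/A_1$ satisfies $u'=\nabla W(u)+O(s^{-1})$. Differentiating $W(u)$ shows that $|\nabla W(u)|^2$ is integrable at infinity. By the Jacobi identity and the constraint, $|\nabla W(u)|^2$ is the sum of the squared norms of the brackets of all pairs of components of $u$. So $f=\sum_i|[N_j,N_k]|^2$ is integrable at infinity.

Put $\widehat Y=Y/|Y|$ and
\[
\chi=(\log|Y|)'=2\sum_i\ip{N_i}{[\widehat Y_j,\widehat Y_k]} .
\]
By (a), $\chi>0$ for large $s$. After a rotation we may assume that the first entry of $\vec\mu$ is regular. Split every entry in the formula for $\chi$ into its components along the centralizer of $N_1(s)$ and perpendicular to it. The perpendicular components are controlled by their brackets with $N_1$. Each nonzero term contains at least two of them. Hence $\chi\le C(|[N,\widehat Y]|^2+f)$, and \eqref{eq:BSconv} gives
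\[
\chi'\ge c\chi-2\chi^2-Cf .
\]
If $\chi\ge c/4$ at a sufficiently late time, then $\chi\ge c/8$ from then on, because $f$ is integrable. This is impossible, since $Y=o(s^4)$. So eventually $\chi<c/4$, and then $\chi'\ge c\chi/2-Cf$. Integrating shows that $\chi$ is integrable, so $Y$ is bounded. This contradicts (a).

(c) When $y=0$, the system \eqref{eq:xy} is exactly Nahm's equations $N_i'=-[N_j,N_k]$. Condition \eqref{eq:smooth} gives the pole $N_i=\lambda_i/(2s)+O(1)$. Conversely, every solution with such a pole is smooth on $P_\lambda$, by Lemma \ref{lem:reg}.
\end{proof}

\begin{remark}
For regular $\vec\mu$, Theorem \ref{thm:BS} identifies the instantons on $P_\lambda$ that are asymptotic to a conjugate of $A^{\vec\mu}$ with the hyperk\"ahler moduli space of Nahm data studied in \cite{Biel,AB}. The exponent in Theorem \ref{thm:BS}(a) is optimal: the non-symmetric instantons of \cite{ST1} converge to a symmetric limit at the rate $t^{-3}$.
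\end{remark}

\begin{remark}
For $G=SU(2)$, $c>0$ and $s_0\ge0$, Nahm's equations have the classical solutions
\[
N_1=\tfrac c2\coth\big(c(s+s_0)\big)\,T_1,\qquad N_l=\frac{c}{2\sinh\big(c(s+s_0)\big)}\,T_l\quad(l=2,3).
\]
They give irreducible $SU(2)^2\times U(1)$-invariant instantons whose curvature does not decay. For $s_0>0$ they live on $P_1$ and are not among Clarke's examples. So the uniqueness statement in Theorem 1 of the arXiv version of \cite{LO} needs a curvature decay hypothesis. For $s_0=0$ they live on $P_{\mathrm{id}}$, and they exhibit a parameter that is missing from the local count in Proposition 10 there. Neither statement is used in this paper.
\end{remark}

\appendix
\section{Smooth extension over the singular orbit}\label{app}

In this appendix we use elliptic regularity to extend solutions over $S^3$. This avoids a case-by-case analysis of invariant tensors for each $\lambda$.

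\begin{lemma}\label{lem:reg}
Let $A$ be an invariant $G_2$-instanton on $\{t>0\}$ such that, for some $y_0\in\R$,
\[
a_i^+=\lambda_i+O(t^{8/5}),\qquad a_i^-=y_0\lambda_i+O(t^{8/5}).
\]
Then $A$ extends to a smooth connection on $P_\lambda$.
\end{lemma}

\begin{proof}
The connection $A_0=\sum\lambda_i(\eta_i^++y_0\eta_i^-)$ is the pullback of an invariant connection over $S^3$, so it is smooth. By \eqref{eq:a}, $\dot a_i^\pm=O(t^{3/5})$. Hence
\[
|A-A_0|=O(t^{3/5}),\qquad |\nabla_{A_0}(A-A_0)|=O(t^{-2/5}).
\]
Since $S^3$ has codimension $4$, the connection $A$ is of class $W^{1,8}_{\rm loc}$ on $X$. It satisfies the instanton equation almost everywhere, so it is a weak Yang--Mills connection.

By Uhlenbeck's gauge fixing theorem and elliptic regularity \cite{Uhl,Weh}, near each point there is a gauge transformation $u\in W^{2,8}\subset C^1$ such that $u^*A$ is smooth. Now $A$ agrees with $A_0$ along $S^3$, and also in the radial directions. So $u$ solves a linear ODE with smooth coefficients along curves in $S^3$ and along the normal rays. Thus $u$ is smooth on $S^3$. It is then smooth near $S^3$, by smooth dependence on parameters. Therefore $A$ is smooth.
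\end{proof}

\end{document}
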